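\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\title{Enhanced exotic multiboson $Z'$ decays in the U$\mu\nu$SSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generic searches for pairs of multi-pronged jets have been found to reach $3\sigma-4\sigma$ with Run 2 data for the leptophobic $Z'$ boson of the U$\mu\nu$SSM. The signal considered, a cascade decay through right sneutrinos, is restricted by diboson limits to 1.5 fb (0.5 fb) for a $Z'$ mass of 2 TeV (3 TeV). We show that the same model allows a signal 16 times larger, and that this factor is the maximum for a pair of neutral scalars. Anomaly cancellation implies that models with Majorana couplings for fewer than twelve right-handed neutrinos contain a singlet with four times the sneutrino charge. We give an explicit tree-level vacuum in which this singlet starts the cascade, with unchanged kinematics, and derive a lower bound on the resulting significance. For unchanged diboson rates, luminosity and event selection, and the same treatment of the light scalar decays, $3\sigma-4\sigma$ becomes at least $6.5\sigma-8.7\sigma$. This assumes that the cascade supplies at least a quarter of the weighted signal in the original analysis, where it is reported to be the main contribution to the most sensitive channel. A share of 12\% is enough for $5\sigma$.
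\end{abstract}

\section{Introduction}

A heavy resonance without couplings to leptons can remain unnoticed at the Large Hadron Collider (LHC) if it decays into new particles at the electroweak scale. These are produced with a large boost, and each of them is seen as one massive jet. For a $Z'$ boson decaying into a scalar $H_i$ and a pseudoscalar $A_i$, there are two basic topologies:
\begin{enumerate}
\item Exotic dibosons, $Z' \to H_1 A_1 \to 4b$, which give two-pronged jets.
\item Exotic multibosons, $Z' \to H_2 A_2$ followed by $H_2 \to H_1H_1, A_1A_1$ and $A_2 \to H_1A_1$, which give four-pronged `stealth' jets~\cite{stealth}.
\end{enumerate}

Aguilar-Saavedra, Lara, L\'opez-Fogliani and Mu\~noz~\cite{ALLM} studied both signals in the U$\mu\nu$SSM~\cite{model}, a $\text{U}(1)'$ extension of the `$\mu$ from $\nu$' supersymmetric standard model~\cite{munu}. They identified the new scalars with right sneutrinos, and simulated a search based on the $b$ tagging of subjets and on a generic jet tagger~\cite{MUST}. The expected significance was $3\sigma-4\sigma$ with 139 fb$^{-1}$. The size of this signal is limited by gauge invariance. Right sneutrinos and the Higgs doublet $H_u$ have opposite $\text{U}(1)'$ charges, so each exotic mode comes with comparable rates for $Z' \to WW$ and $Z' \to Zh$. From the limits on the latter~\cite{ATLASVV,CMSZh}, Ref.~\cite{ALLM} concluded that $\sigma(pp \to Z' \to H_iA_i)$ cannot exceed about 1.5 fb for a $Z'$ mass of 2 TeV, or 0.5 fb for 3 TeV.

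Since then, the CMS Collaboration has searched for boosted scalar pairs in the $4b$~\cite{CMS4b,CMSYH} and $b\bar b\,4q$~\cite{CMSbb4q} final states, and for resonances decaying into anomalous jets~\cite{CMSanom}. None of these analyses is interpreted in terms of the $8b$ cascade. Later work on the U$\mu\nu$SSM~\cite{DM} regards the $Z'$ decays into new particles as a small correction. To our knowledge, the rates and significances in Ref.~\cite{ALLM} are still the largest ones obtained for this signal in this model.

Here we show that they can be exceeded by a wide margin, without new types of fields or couplings. The cascade in Ref.~\cite{ALLM} relies on a singlet $\hat S$ that gives Majorana masses to the right-handed (RH) neutrinos. We find that anomaly cancellation then requires a further singlet $\hat N$, unless there are twelve or more RH neutrinos. This field, optional in Ref.~\cite{model} and assumed heavy in Ref.~\cite{ALLM}, has four times the sneutrino charge. If its scalar component is light, the cross sections allowed by the same diboson limits rise to 24 fb and 7.5 fb.

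The closest precedent for this mechanism is the non-supersymmetric model of Aguilar-Saavedra and Joaquim~\cite{minimal}. There, anomaly cancellation also leads to singlets with a large charge, and to a branching ratio into scalars near 50\%. That model was designed to have no $Z-Z'$ mixing, so diboson limits do not apply to it. In the leptophobic U$\mu\nu$SSM they cannot be avoided. Moreover, supersymmetry fixes the quartic couplings, so the existence of a suitable vacuum has to be established.

In Sec.~\ref{sec:2} we obtain the condition on the singlet content and the maximal exotic rate, and build benchmarks that attain it. In Sec.~\ref{sec:3} we bound their significance from below. All calculations are analytic, and the detector-level input is taken from Ref.~\cite{ALLM}. The scope of the results is discussed in Sec.~\ref{sec:4}.

\section{U$\mu\nu$SSM benchmarks}
\label{sec:2}

We work with the models of Ref.~\cite{model} that have one pair of Higgs doublets. They contain four types of Standard Model (SM) singlets, $\hat\nu^c$, $\hat S$, $\hat N$ and $\hat\xi$, with multiplicities $n_\nu$, $n_S$, $n_N$ and $n_\xi$. Their charges are fixed by the superpotential couplings $\hat S\hat\nu^c\hat\nu^c$, $\hat N\hat S\hat S$ and $\hat\nu^c\hat\xi\hat\xi$. They are listed in Table~\ref{tab:z}, along with the charges of the SM fields in the leptophobic scenario used in Ref.~\cite{ALLM}. As in that work, there is no kinetic mixing. We abbreviate $g \equiv g_{Z'}$ and $M \equiv m_{Z'}$.

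\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
 & $Q$ & $u^c$ & $d^c$ & $L,e^c,H_d$ & $H_u$ & $\nu^c$ & $S$ & $N$ & $\xi$ \\ \hline
$z$ & $\frac1{36}$ & $\frac29$ & $-\frac1{36}$ & $0$ & $-\frac14$ & $\frac14$ & $-\frac12$ & $1$ & $-\frac18$ \\ \hline
\end{tabular}
\end{center}
\caption{$\text{U}(1)'$ charges in scenario 1 of Ref.~\cite{model}.}
\label{tab:z}
\end{table}

Let us first determine when $\hat N$ is present. The models contain three exotic colour triplets $\mathbb{K}_a$ with hypercharges $y_a$, and partners $\mathbb{K}^c_a$ with $z(\mathbb{K}_a)+z(\mathbb{K}_a^c)=-1/4$. Either all three are weak singlets ($n_D=0$), or two of them form a doublet ($n_D=1$). We can set $z(H_d)=0$, because adding a multiple of the hypercharge to $z$ preserves anomaly cancellation. In terms of $d_a = 4[z(\mathbb{K}_a)-z(\mathbb{K}^c_a)]$, Eqs.~(32), (38) and (40)--(44) of Ref.~\cite{model} read
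\begin{align}
n_\nu & = 2+2n_S-4n_N+\frac{n_\xi}{2} \,, &
\sum_a y_a^2 & = 1-\frac{n_D}{2} \,, \notag \\
\sum_a y_a d_a & = \frac{12 n_D-11}{9} \,, &
\frac94 \sum_a d_a^2 & = \frac{49}{12}-4n_D-\Delta \,,
\label{ec:anom}
\end{align}
with $\Delta = 6n_S-60n_N-3n_\xi/8$. The Cauchy--Schwarz inequality $(\sum y_ad_a)^2 \leq \sum y_a^2 \sum d_a^2$ gives $\Delta \leq 13/18$ for $n_D=0$, and $\Delta \leq 1/36$ for $n_D=1$. The first equation requires $n_\xi$ to be even, so $\Delta$ is an integer multiple of $3/4$. Hence $\Delta \leq 0$ in both cases. Eliminating $n_\xi$, we obtain
\begin{equation}
n_\nu \geq 2+10\,n_S-84\,n_N \,.
\label{ec:count}
\end{equation}
Therefore, every model with $n_S \geq 1$ and $n_\nu \leq 11$ contains $\hat N$. This includes the benchmarks of Ref.~\cite{ALLM}, which have three RH neutrinos and use $\hat S$.

For $n_\nu=3$ and $n_S\geq 1$, the first equation in (\ref{ec:anom}) gives $n_\xi = 2-4n_S+8n_N$, and the smallest spectrum is
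\begin{equation}
(n_\nu,n_S,n_N,n_\xi) = (3,2,1,2) \,.
\label{ec:content}
\end{equation}
We adopt it from now on. The remaining equations are solved by $n_D=0$, $y_a=(-1,2,2)/3$ and $d_a=(43,-2,7)/9$, for which $\sum d_a^2=634/27$.

We next ask how large an exotic rate can be. Write the neutral scalars in terms of real fields. The $\text{U}(1)'$ generator acts on them as an antisymmetric matrix $\mathcal{Z}$, whose norm is the largest $|z|$ among those fields. Two mass eigenstates, given by orthonormal vectors $e_1$ and $e_2$, are produced with a width
\begin{equation}
\Gamma(Z' \to s_1s_2) = \Gamma_0 \, (e_1^T \mathcal{Z} e_2)^2 \, \Phi \,, \qquad \Gamma_0 = \frac{g^2M}{48\pi} \,.
\label{ec:Gss}
\end{equation}
The phase space factor satisfies $\Phi \leq 1$, and equals $(1-4m^2/M^2)^{3/2}$ for a common mass $m$. From Table~\ref{tab:z}, $|e_1^T \mathcal{Z} e_2| \leq 1$ for any singlet multiplicities and any mixing. On the other hand, for $M \gg m_{W,Z,h}$ and in the alignment limit, the $WW$ and $Zh$ widths are both $\Gamma_0 \sin^4\beta/16$~\cite{ALLM}. Here $\tan\beta=v_u/v_d$ is the ratio of the doublet vacuum expectation values (VEVs). It follows that
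\begin{equation}
\frac{\sigma(pp \to Z' \to s_1s_2)}{\sigma(pp \to Z' \to WW)} \leq \frac{16}{\sin^4\beta} \,,
\label{ec:max}
\end{equation}
and likewise for $Zh$. The bound is attained, up to $\Phi$, by the two real components of $N$. For a sneutrino pair the ratio is $1/\sin^4\beta$.

The limits used in Ref.~\cite{ALLM} are $\sigma(Zh) \leq 0.95$ fb at 2 TeV and $\sigma(WW) \leq 0.30$ fb at 3 TeV. With $\tan\beta=2$, the sneutrino ratio reproduces the maximal cross sections of 1.5 fb and 0.5 fb quoted there. Eq.~(\ref{ec:max}) gives instead 24 fb and 7.5 fb.

It remains to show that $N$ can be light and unmixed in a stable vacuum, and that it decays through the desired cascade. In addition to the SM Yukawa terms, we take the superpotential
\begin{align}
W & = \kappa\, \hat S_1 \Big( \tfrac12 \hat\nu^c_3\hat\nu^c_3 + \hat\nu^c_1\hat\nu^c_2 + 2\hat N\hat S_2 \Big) + \tfrac12 \eta\, \hat S_2 \hat\nu^c_1\hat\nu^c_1 \notag \\
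& \quad + \hat\nu^c_3 \Big( \kappa\, \hat H_u\hat H_d + Y \sum_a \hat{\mathbb{K}}_a\hat{\mathbb{K}}^c_a + Y \hat\xi_1\hat\xi_2 \Big) \,,
\label{ec:W}
\end{align}
with $\kappa=g/\sqrt5$, $Y=1/2$ and $\eta>0$. All these types of terms appear in Ref.~\cite{model}, and the relations among the couplings are chosen so that the potential can be minimised by hand. The neutrino Yukawa couplings, of order $10^{-6}$ or smaller, are neglected.

We denote the right sneutrinos by $\nu_i$, and define
\begin{equation}
P = \tfrac12\nu_3^2+\nu_1\nu_2+2NS_2 \,, \quad t=|S_1|^2 \,, \quad
\Sigma = \sum_i |\nu_i|^2+4|N|^2-2|S_2|^2 \,.
\end{equation}
With the other scalars set to zero, the $F$ and $D$ terms of these six fields add up to
\begin{equation}
V_F+V_D = \kappa^2|P|^2+\kappa^2 t \left(\Sigma+6|S_2|^2\right)+\frac{5\kappa^2}{32}(\Sigma-2t)^2+V_\eta \,,
\end{equation}
where the dependence on $\eta$ is contained in
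\begin{equation}
V_\eta = \left|2\kappa NS_1+\tfrac12\eta\nu_1^2\right|^2-|2\kappa NS_1|^2
+|\kappa S_1\nu_2+\eta S_2\nu_1|^2-|\kappa S_1\nu_2|^2 \,.
\label{ec:Veta}
\end{equation}
The soft terms are free parameters. Given a scale $w$ and masses $m_1$, $m_2$ and $m_3\geq m_1$, we choose
\begin{align}
V_\text{soft} & = -\frac{11}{16}\kappa^2w^2(\Sigma+2t)-\frac12\kappa^2w\,(S_1P+\text{h.c.})+V_m \,, \notag \\
V_m & = m_1^2|\nu_1|^2+m_2^2|N|^2+m_3^2\left(|\nu_2|^2+|S_2|^2\right) \,.
\end{align}
Up to a constant, the complete potential is then
\begin{align}
V & = \kappa^2\left|P-\tfrac12 wS_1^*\right|^2+\frac{\kappa^2}{8}(\Sigma+2t-3w^2)^2+\frac{\kappa^2}{32}(\Sigma-2t+w^2)^2 \notag \\
& \quad +6\kappa^2t\,|S_2|^2+V_m+V_\eta \,.
\label{ec:V}
\end{align}
It vanishes at
\begin{equation}
S_1=\nu_3=w \,, \qquad \nu_1=\nu_2=N=S_2=0 \,.
\label{ec:vac}
\end{equation}

This point is a global minimum of (\ref{ec:V}) whenever
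\begin{equation}
\eta < \min\left( \frac{\kappa}{48} \,,\, \frac{m_1^2}{6\kappa w^2} \right) \,.
\label{ec:eta}
\end{equation}
Since $V_\eta$ is the only term that can be negative, it is enough to show that it is always compensated by another one. There are two cases.
\begin{itemize}
\item[(i)] $|S_2|^2 \geq \Sigma/4$. Dropping the positive squares in (\ref{ec:Veta}),
\[
V_\eta \geq -\kappa^2t\,(4|N|^2+|\nu_2|^2) \geq -\kappa^2t\,(\Sigma+2|S_2|^2) \geq -6\kappa^2t\,|S_2|^2 \,,
\]
which is compensated by the fourth term in (\ref{ec:V}).
\item[(ii)] $|S_2|^2 < \Sigma/4$. Let $p=|\nu_1|^2+|\nu_2|^2$ and $R=\Sigma+2t$, and note that $p+4|N|^2 < 3\Sigma/2$. Expanding (\ref{ec:Veta}), dropping the $\eta^2$ terms and using $\sqrt{3/8}+1/4<1$,
\[
V_\eta \geq -2\eta\kappa\sqrt t \left(|N||\nu_1|^2+|S_2\nu_1\nu_2|\right) \geq -2\eta\kappa\sqrt{t\Sigma}\;p \geq -\eta\kappa R\,p \,.
\]
If $R \leq 6w^2$, this is compensated by $V_m \geq m_1^2p$. If $R>6w^2$, the second term in (\ref{ec:V}) exceeds $\kappa^2R^2/32$, while $\eta\kappa Rp \leq 3\eta\kappa R^2/2 < \kappa^2R^2/32$.
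\end{itemize}
Thus $V \geq 0$ everywhere. We take $\eta=10^{-4}$, which fulfils (\ref{ec:eta}) for all the benchmarks below.

We now turn to the spectrum. The $Z'$ mass is given by $M^2=5g^2w^2/8$, so that $\kappa w=\sqrt8\,M/5 \simeq 0.57M$. The three squares in (\ref{ec:V}) generate no mass terms for $\nu_1$, $\nu_2$, $N$ or $S_2$, and neither does $V_\eta$. Setting $m_3=M$, the only light fields among these four are
\begin{equation}
\nu_1=\frac{H_1+iA_1}{\sqrt2} \,, \qquad N=\frac{H_2+iA_2}{\sqrt2} \,,
\end{equation}
which are unmixed and have masses $m_1$ and $m_2$. The CP-even parts of $(S_1,\nu_3)$ have the squared mass matrix
\begin{equation}
\mathcal{M}^2=\frac{M^2}{25}\begin{pmatrix} 22 & 2 \\ 2 & 13 \end{pmatrix} \,,
\label{ec:MS}
\end{equation}
with masses $0.71M$ and $0.95M$. The physical CP-odd state has mass $\sqrt{2/5}\,M$.

Among the fermions, the pairs $(\nu^c_1,\nu^c_2)$ and $(\tilde H_u,\tilde H_d)$ have Dirac mass $\kappa w$, and $(\tilde N,\tilde S_2)$ has mass $2\kappa w$. The exotic quarks and $\tilde\xi_{1,2}$ have mass $Yw$, at least 2.8 TeV in our benchmarks. The $\text{U}(1)'$ gaugino mixes with $(\nu^c_3-2\tilde S_1)/\sqrt5$ and $(2\nu^c_3+\tilde S_1)/\sqrt5$ through the matrix
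\begin{equation}
\begin{pmatrix} M_1' & M & 0 \\ M & -3k & -k \\ 0 & -k & 8k \end{pmatrix} \,, \qquad k=\frac{\kappa w}{5} \,.
\end{equation}
We choose the soft gaugino mass $M_1'=3k$. Without the entries $-k$ the eigenvalues would be $\pm(M^2+9k^2)^{1/2}$ and $8k$, and those entries shift them by at most $k$. All three masses are therefore at least $7k \simeq 0.79M$. The remaining sfermions and gauginos, and the scalars $\xi$, are made heavy by their own soft masses. All these additional states lie above $M/2$, and the $Z'$ cannot decay into pairs of them.

Electroweak breaking is a small perturbation, since $v=246~\text{GeV} \ll w$, but we must check that mixing with $S_1$ and $\nu_3$ does not destabilise it. The soft doublet masses are fixed as usual by $v$ and $\tan\beta$. We include a soft term $-T\nu_3H_u^0H_d^0+\text{h.c.}$ Then, for real $S_1$ and $\nu_3$, the squared mass of the light doublet $H$ is, up to a constant,
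\begin{equation}
m_H^2=\kappa^2\nu_3^2-(T+\kappa^2S_1)\,\nu_3\sin2\beta-\frac{5\kappa^2}{16}(\nu_3^2-2S_1^2)\sin^2\beta \,.
\end{equation}
We choose $T$ so that $\partial m_H^2/\partial\nu_3=0$ at (\ref{ec:vac}). The heavy doublet has squared mass $m_A^2=2w(T+\kappa^2w)/\sin2\beta$, which equals $3M^2/2$ for $\tan\beta=2$. Integrating out the singlets with (\ref{ec:MS}), the coefficient of $|H|^4$ becomes
\begin{equation}
\frac{m_Z^2}{2v^2}\cos^22\beta+\frac{\kappa^2}{4}\sin^22\beta+\frac{5\kappa^2}{32}\sin^4\beta-\frac{13\kappa^2}{141}\left(\frac54\sin^2\beta-\sin2\beta\right)^2 \,.
\end{equation}
For $\tan\beta \geq 2$ the last bracket lies between $0$ and $\frac54\sin^2\beta$, so the fourth term is smaller in magnitude than the third. The quartic coupling is positive, and the vacuum remains a local minimum when the doublets are included. The shifts of order $g^2v^2$ in the squared masses of $\nu_1$ and $N$ are absorbed into $m_1^2$ and $m_2^2$.

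The decays of the light scalars are controlled by a symmetry. All the interactions above conserve a global charge $X$, equal to $1,-1,2,-2$ for $\nu_1,\nu_2,N,S_2$ and zero for the other fields. This keeps each pair $H_i$, $A_i$ degenerate. It also forces $N$ to decay into two $\nu_1$ quanta if $m_2>2m_1$. The coupling responsible comes from (\ref{ec:Veta}),
\begin{equation}
V \supset \eta\kappa w\,N^*\nu_1^2+\text{h.c.}=\frac{\eta\kappa w}{\sqrt2}\left[H_2(H_1^2-A_1^2)+2A_2H_1A_1\right] \,,
\end{equation}
and gives
\begin{align}
\Gamma(H_2\to H_1H_1) & =\Gamma(H_2\to A_1A_1)=\frac12\Gamma(A_2\to H_1A_1) \notag \\
& =\frac{\eta^2\kappa^2w^2}{16\pi m_2}\left(1-\frac{4m_1^2}{m_2^2}\right)^{1/2} \,.
\end{align}
We use the masses of Ref.~\cite{ALLM}, together with $\tan\beta=2$:
\begin{itemize}
\item $(M,m_1,m_2)=(2000,80,200)$ GeV;
\item $(M,m_1,m_2)=(3000,96,240)$ GeV.
\end{itemize}
The total widths of $H_2$ and $A_2$ are then above $10^{-6}$ GeV, and their decays are prompt.

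To let $H_1$ and $A_1$ decay, we break $X$ with a small soft term $-T_1\nu_1H_u^0H_d^0+\text{h.c.}$ To first order in $T_1$, this mixes $H_1$ with the Higgs boson $h$, and $A_1$ with the doublet pseudoscalar, by angles
\begin{equation}
|\theta_h|=\frac{T_1v\sin2\beta}{\sqrt2\,(m_h^2-m_1^2)} \,, \qquad |\theta_A|=\frac{T_1v}{\sqrt2\,m_A^2} \,.
\end{equation}
For $T_1=3$ GeV we have $\theta_h^2<0.005$, and the masses move by a fraction of a GeV. The scalar $H_1$ decays like a SM Higgs boson of its mass, with a $b\bar b$ branching ratio $B_H \simeq 0.8$~\cite{YR}. The pseudoscalar has
\begin{equation}
\Gamma(A_1\to b\bar b) \simeq \frac{3m_b^2m_1}{8\pi v^2}\,\theta_A^2\tan^2\beta \,,
\end{equation}
which for a running mass $m_b \simeq 2.9$ GeV corresponds to $c\tau \lesssim 25~\mu$m, much shorter than for $b$ hadrons. Its $b\bar b$ branching ratio is $B_A \simeq 3m_b^2/(3m_b^2+m_\tau^2) \simeq 0.9$. The small value of $\eta$ does not allow other decays of $N$ to compete. For $\eta=0$, opposite rephasings of $\hat N$ and $\hat S_2$ are a symmetry even if $T_1\neq0$. Hence every decay amplitude of $N$ is proportional to $\eta$, and those that violate $X$ are further suppressed by $T_1$.

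We can now compare with Ref.~\cite{ALLM}. The quark, diboson and $H_1A_1$ modes contribute $67/72$, $2/25$ and $1/16$ to $\Gamma_{Z'}/\Gamma_0$ in the massless limit. Including masses, with the partial widths of that reference,
\begin{equation}
\frac{\Gamma_{Z'}}{\Gamma_0}=
\begin{cases} 1.065+0.941\,z_2^2 & (M=2~\text{TeV}) \,, \\ 1.069+0.962\,z_2^2 & (M=3~\text{TeV}) \,, \end{cases}
\label{ec:tot}
\end{equation}
where $z_2$ is the charge of the field containing $H_2$ and $A_2$. For $z_2=1/4$ this reproduces the widths of 1.35 GeV and 5.6 GeV in Ref.~\cite{ALLM} within 1\%. Going to $z_2=1$ raises the cascade branching ratio from 5\% to 47\%, and multiplies all the others by 0.56.

Since the production cross section is proportional to $g^2$, we define two points for each mass. Point A has the diboson rates of Ref.~\cite{ALLM}, and point B has its gauge coupling. They are collected in Table~\ref{tab:bench}. In all cases $\Gamma_{Z'}/M \lesssim 0.6\%$, far below the mass resolution. The spectrum (\ref{ec:content}) has $\sum z^2=115/24$, so even for $g=0.67$ the one-loop Landau pole $M\exp[8\pi^2/(g^2\sum z^2)]$ lies above $10^{19}$ GeV.

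\begin{table}[t]
\begin{center}
\begin{tabular}{|c|ccc|ccc|}
\hline
 & \multicolumn{3}{c|}{$M=2$ TeV} & \multicolumn{3}{c|}{$M=3$ TeV} \\
 & $g$ & $\sigma(Zh)$ & $\sigma(H_2A_2)$ & $g$ & $\sigma(WW)$ & $\sigma(H_2A_2)$ \\ \hline
Ref.~\cite{ALLM} & 0.30 & 0.60 & 0.88 & 0.50 & 0.16 & 0.24 \\
Point A & 0.40 & 0.60 & 14 & 0.67 & 0.16 & 3.8 \\
Point B & 0.30 & 0.34 & 7.9 & 0.50 & 0.09 & 2.1 \\ \hline
\end{tabular}
\end{center}
\caption{Cross sections times branching ratios, in fb, at 13 TeV. The diboson values in the first row are quoted from Ref.~\cite{ALLM}, and the other cross sections follow from ratios of widths and couplings.}
\label{tab:bench}
\end{table}

\section{Search sensitivity}
\label{sec:3}

We keep the search of Ref.~\cite{ALLM} unchanged. It selects two jets of radius 0.8 and mass above 50 GeV that pass a multi-pronged jet tagger. Events are sorted into six classes by their $b$ tags, and a Gaussian bump is sought in the dijet mass over the expected background.

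Our benchmarks have the same masses, spins, decay chains and ratios of quark couplings as the ones simulated there. In the narrow width approximation each $Z'$ decay mode then has the same efficiency and dijet mass distribution, and only its normalisation changes. Let $b_i$ be the background in bin $i$, with $i$ running over masses and classes. Let $s_i^k$ be the signal of Ref.~\cite{ALLM} from decay mode $k$. Our signal is $\sum_k r_ks_i^k$, with
\begin{equation}
r_{H_2A_2}=16\,x \,, \qquad r_k=x \quad \text{for the other modes} \,,
\label{ec:r}
\end{equation}
where $x=1$ at point A and $x \simeq 0.56$ at point B.

The individual yields are not needed in order to bound the significance. In the asymptotic approximation~\cite{Cowan} used in Ref.~\cite{ALLM}, the expected local significance $Z$ of a signal $s_i$ over a known background is given by
\begin{equation}
Z^2=2\max_{\tau}\sum_i\left[(b_i+s_i)\log\left(1+\frac{\tau_i}{b_i}\right)-\tau_i\right] \,.
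\label{ec:Z}
\end{equation}
The maximum is taken over the signal hypotheses $\tau_i \geq 0$ that are tested, which need not have the shape of the true signal. Let $\hat\tau_i$ be the best fit to the original signal, with significance $Z_0$, and define
\begin{equation}
\omega_i=\log\left(1+\frac{\hat\tau_i}{b_i}\right) \,, \quad G=\sum_{i,k}\omega_is_i^k \,, \quad C=\sum_i(\hat\tau_i-b_i\omega_i) \,.
\end{equation}
Then $Z_0^2=2(G-C)$, and $C \geq 0$ because $\log(1+y) \leq y$. The share of mode $k$ in the weighted signal is
\begin{equation}
\phi_k=\frac1G\sum_i\omega_is_i^k \geq 0 \,, \qquad \sum_k\phi_k=1 \,.
\end{equation}
For the new signal, the maximum in (\ref{ec:Z}) is at least the value at $\tau=\hat\tau$. With $\rho=\sum_kr_k\phi_k$, this gives
\begin{equation}
Z^2 \geq 2(\rho\,G-C)=\rho Z_0^2+2(\rho-1)\,C \,.
\end{equation}
Therefore $Z \geq \sqrt\rho\,Z_0$ whenever $\rho \geq 1$. Inserting (\ref{ec:r}) and writing $\phi \equiv \phi_{H_2A_2}$,
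\begin{equation}
Z \geq Z_0\sqrt{x\,(1+15\,\phi)} \,.
\label{ec:bound}
\end{equation}
The argument is the elementary tangent bound for a convex function, and it holds for any background shape and binning. It is conservative. When signal and hypotheses are small compared with the background, $Z$ is linear in $s_i$ for a fixed bump shape, and the gain is $\rho$ rather than $\sqrt\rho$.

The bound requires two inputs from the simulation. One is $Z_0$, which Ref.~\cite{ALLM} reports to be at the level of $3-4$. The other is $\phi$, which is not given there as a number. That work states that the class with two double $b$ tags drives the sensitivity and that $H_2A_2$ is the main mode in this class. It adds that this mode is also important in other classes. We read the first two statements as fractions of at least one half each, so that
\begin{equation}
\phi \geq 1/4 \,.
\label{ec:phi}
\end{equation}
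Eq.~(\ref{ec:phi}) is an assumption based on the published description, and not something we derive.\footnote{A rough parton-level count supports the second statement. With the tagging probabilities of Ref.~\cite{ALLM} ($0.5$, $0.14$ and $0.05$ for $b$, $c$ and light quarks), a jet with four resolved $b$ quarks is doubly tagged with probability $11/16$. For two $b$ quarks the probability is $1/4$, and for a top quark it is below $0.1$. The original $H_2A_2$, $H_1A_1$ and $t\bar t$ rates are roughly in the ratio $1:1:5$, so the cascade makes up about 80\% of their events with two double tags. This estimate ignores kinematical and substructure efficiencies, and is not used in the bounds.} We therefore present the results in Table~\ref{tab:Z} for several values of $\phi$, along with the value that suffices for $5\sigma$.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|ccc|c|}
\hline
 & $\rho$ & $\phi=1/4$ & $1/2$ & $3/4$ & $\phi$ for $5\sigma$ \\ \hline
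A & $1+15\phi$ & 6.5 & 8.7 & 10.5 & 0.12 \\
B & $0.555\,(1+15\phi)$ & 4.8 & 6.5 & 7.8 & 0.27 \\ \hline
A, $b\bar b$ only & $0.7+7.3\phi$ & 4.7 & 6.2 & 7.4 & 0.29 \\
B, $b\bar b$ only & $0.555\,(0.7+7.3\phi)$ & 3.5 & 4.6 & 5.5 & 0.59 \\ \hline
\end{tabular}
\end{center}
\caption{Lower bounds on the expected local significance with 139 fb$^{-1}$, for both $Z'$ masses and $Z_0=3$. They are rounded down, and are larger by $4/3$ for $Z_0=4$.}
\label{tab:Z}
\end{table}

At point A, Eqs.~(\ref{ec:bound}) and (\ref{ec:phi}) turn $3\sigma-4\sigma$ into at least $6.5\sigma-8.7\sigma$. The discovery threshold is passed as long as $\phi \geq 0.12$. There is also room for stronger diboson limits. For $\phi=1/2$ and $Z_0=3$ the bound stays above $5\sigma$ down to $x=1/3$, that is, for diboson cross sections about five times below the limits quoted in Sec.~\ref{sec:2}.

So far we have treated the decays of $H_1$ and $A_1$ exactly as in the original simulation. If their $b\bar b$ branching ratios were set to one there, both that signal and ours are overestimated. A safe correction is to discard from our signal every event with a different decay, which can only decrease (\ref{ec:Z}). The surviving fractions are $B_HB_A \simeq 0.7$ for $H_1A_1$ and $B_HB_A(B_H^2+B_A^2)/2 \simeq 0.5$ for $H_2A_2$. Hence $\rho \geq x\,[0.7(1-\phi)+8\phi]$, which gives the last two rows of Table~\ref{tab:Z}. Even with this penalty, point A reaches $5\sigma$ for $\phi \geq 0.29$.

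Finally, we comment on existing constraints. At both points the cross sections into dijets, $t\bar t$, $WW$, $Zh$ and $H_1A_1$ are no larger than in Ref.~\cite{ALLM}. Any limit on these modes that allows the original benchmarks also allows ours. This applies in particular to the later results in Refs.~\cite{CMS4b,CMScomb,CMStt}, which we have not reinterpreted. The enhanced cascade is a separate matter. We know of no published limit on it, but some of its events may enter the signal regions of anomaly searches~\cite{CMSanom} or of hadronic $t\bar t$ searches. Deciding whether these already constrain Table~\ref{tab:bench} requires a detector simulation, which we have not performed.

\section{Discussion}
\label{sec:4}

The small exotic cross sections found in Ref.~\cite{ALLM} follow from identifying the new scalars with right sneutrinos. The singlet that generates their cascade decay brings with it, through Eq.~(\ref{ec:count}), another one with four times their charge. We have given a vacuum in which this field produces the same $8b$ final state with 16 times the rate, for equal diboson cross sections. By Eq.~(\ref{ec:max}), no pair of neutral scalars in this scenario can do better. Subject to (\ref{ec:phi}), the generic search then moves from evidence to discovery sensitivity with Run 2 data.

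An enhancement does not depend on our special soft terms. For general soft terms that conserve $X$, the light state with $X=2$ is $\cos\alpha\,N+\sin\alpha\,S_2^*$. Its coupling to the $Z'$ is $g\,(1+\cos^2\alpha)/2$, so its partial width is between 4 and 16 times that of a sneutrino pair of the same mass. What does require tuning, at the per cent level or somewhat below, is keeping the scalars light when $w$ is several TeV.

The results have three limitations.
\begin{itemize}
\item[(1)] The gain comes from the spectrum. We have not improved the event selection, and claim no increase in significance if $N$ is heavy.
\item[(2)] The significances are local and statistical only. They inherit the approximations of the simulation in Ref.~\cite{ALLM}, and depend on $\phi$ as shown in Table~\ref{tab:Z}.
\item[(3)] The vacuum analysis is at tree level. The minimum is global along the six singlet directions in (\ref{ec:V}), and local along the others. As in Ref.~\cite{ALLM}, we have not fitted neutrino data, imposed cosmological constraints, or computed the loop corrections needed for $m_h=125$ GeV. These corrections must be large for $\tan\beta=2$. At point B, however, $\tan\beta$ can be raised with little effect on the rates: the diboson cross sections grow by at most $25/16$, staying below the original ones, and the cascade cross section changes by about 2\%.
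\end{itemize}

Should such a signal appear, its size relative to the diboson modes would be informative. Right sneutrinos give at most $1/\sin^4\beta$ times the $WW$ rate for each scalar pair, and any mixture of fields other than $N$ gives at most four times this amount. Within the leptophobic U$\mu\nu$SSM, a larger ratio for a single pair would identify the field $N$.

\end{document}
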